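\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\intmu}{\int_0^\Lambda\!\frac{\mu\,d\mu}{\pi}}
\begin{document}
\title{Magnetic flux strings, a determinant inequality, and exact domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Dirac fermions in $3+1$ dimensions, with one compact
coordinate, in the field of a straight magnetic flux string of arbitrary
cross section. We prove that replacing the string by the domain wall with
the same Wilson lines never increases the fermionic effective action. All
Kaluza-Klein modes are kept, no derivative expansion is used, and the
inequality extends to $U(N_c)$ fields. We then classify the static walls
of dimensionally reduced massless $QED_4$, with the exact Pauli-Villars
regularized determinant and either a local or a non-local `planar' kinetic
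term. Up to symmetries there is just one wall. It has unit charge, is
monotonic, and binds a single Dirac zero mode. For the local kinetic term,
its tension $\tau$ gives the optimal lower bound $|q|\tau$ on the tension
of any string with $q$ flux quanta.
\end{abstract}

\section{Introduction}\label{intro}
When a spatial coordinate is compactified, the Wilson line around it acts
as a mass for the fermions of the lower dimensional theory. A magnetic
flux string orthogonal to the compact direction makes that mass position
dependent. It is therefore seen as a domain wall, with zero modes of the
Callan-Harvey type~\cite{callan}.

Fosco, L\'opez and Schaposnik~\cite{fls} studied this correspondence for
massless $QED_4$. Taking the gauge field to be independent of the compact
coordinate, they found the effective action to second order in
derivatives, and related the topological charge of a wall to its number
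of zero modes. Their analysis leaves three questions open. A localized
string does depend on the compact coordinate, and the effect of dropping
this dependence is not controlled. The derivative expansion is singular
wherever a fermion mass vanishes, which happens inside every charged wall.
Finally, it is not determined which charges are carried by actual
solutions.

Here we answer these questions for straight, static configurations. Our
main result is that dimensional reduction is a variational inequality:
among all fields with given Wilson lines, the reduced one has the largest
fermionic determinant. It follows from a rearrangement inequality for
Dirac operators with a matrix-valued mass. We also write the reduced
determinant in a form that is valid across the zero modes. That form
obeys a comparison principle, which lets us find all the walls of the
dynamical theory and the least tension in every flux sector.

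In section~\ref{free} we define the effective action in an external field
and reduce its study to finitely many modes. Section~\ref{det} contains
the evaluation of the determinant and the proof of the inequality. The
gauge field becomes dynamical in section~\ref{qed}. In section~\ref{cyd}
we compare the results with earlier work.

\section{External field case}\label{free}
We write $x=x_2$ and $s=x_3$, with all fields $L$-periodic in $s$, and set
\begin{equation}
v=\frac{\pi}{L}\;,\qquad \omega_n=2nv\;.
\end{equation}
By a {\em string\/} we mean a gauge field whose only component is a smooth
function $eA_3=A(x,s)$, such that $B=\partial_xA$ vanishes for
$|x|\geq X_0$. Every smooth, compactly supported magnetic field
$B_1(x_2,x_3)$ can be described in this gauge. The associated {\em wall\/}
is the $s$-independent field with the same Wilson lines,
\begin{equation}\label{defu}
u(x)=\frac1L\int_0^L ds\,A(x,s)\;.
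\end{equation}
In the notation of~\cite{fls}, $u=e\varphi$. The self-adjoint operator
$W(x)=-i\partial_s+A(x,s)$ on the circle has eigenvalues $\omega_n+u(x)$.
The transverse Dirac operator and its square are
\begin{equation}
{\cal D}=\sigma_1\partial_x+i\sigma_2W\;,\qquad
H=-{\cal D}^2=-\partial_x^2+W^2+\sigma_3W'\;\geq\;0\;.
\end{equation}

We use the proper time definition of the determinant, with one
Pauli-Villars field of mass $\Lambda$. This respects small and large gauge
transformations. The square of the four dimensional operator consists of
two copies of $-\partial_0^2-\partial_1^2+H$, and
\[
\frac{2}{4\pi t}\,(1-e^{-t\Lambda^2})=\intmu\;e^{-t\mu^2}\;.
\]
Thus $\Gamma_F=-\ln\det$, per unit area in $(x_0,x_1)$, is an integral of
two dimensional actions over a mass $\mu$, as in~\cite{fry}. Adding and
subtracting the constant field density, we write it as
\begin{align}
\Gamma_F[A]&=\int dx\,V(u(x))+\intmu\,K_\mu[W]\;,\label{gamma}\\
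K_\mu[W]&=\int_0^\infty\frac{dt}{t}\,e^{-t\mu^2}\,\Theta(t)\;,\label{defk}\\
\Theta(t)&=\int dx\left[\frac12\tr e^{-tH}(x,x)
-\frac{\tr e^{-tW(x)^2}}{\sqrt{4\pi t}}\right]\;.\label{theta}
\end{align}
The traces run over functions of $s$ and, in the first term, over spin.
The effective potential is
\begin{equation}\label{pot}
V(u)=\intmu\int_0^\infty\frac{dt}{t}\,\frac{e^{-t\mu^2}}{\sqrt{4\pi t}}
\sum_n\left[e^{-t(\omega_n+u)^2}-e^{-t(\omega_n+v)^2}\right]\;.
\end{equation}
As $\Lambda\to\infty$ it tends to
$4\pi^{-2}L^{-3}\sum_{j\geq1}j^{-4}[\cos jLu-(-1)^j]$. By Poisson
summation and Jacobi's triple product, $\sum_ne^{-t(\omega_n+u)^2}$ is a
positive multiple of $\prod_{j\geq1}(1+2\rho^{2j-1}\cos Lu+\rho^{4j-2})$,
with $\rho=e^{-L^2/4t}$. Hence $V$ is even and $2v$-periodic, and
\begin{equation}\label{shape}
V'<0\ \text{ on }(0,v)\;,\qquad V''(0)<0<V''(v)\;.
\end{equation}
Its zeros, the odd multiples of $v$, will be called {\em vacua}.

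To handle the infinite tower of modes, let $P_N$ project onto those with
$|n|\leq N$, and let $W_N$ be the matrix $P_NWP_N$ on the range of $P_N$.
The following estimates hold for both $W$ and $W_N$, with constants
independent of $N$.

The eigenvalues lie within $\sup|A|$ of the $\omega_n$, so that
$\tr e^{-tW^2}\leq C(1+t^{-1/2})$. The Feynman-Kac formula reads
\begin{equation}\label{fk}
\tr e^{-tH}(x,x)=\frac1{\sqrt{4\pi t}}\sum_\pm\Big\langle\tr{\rm P}
\exp\Big[-\!\int_0^t\!dt'\,(W^2\pm W')(x+b(t'))\Big]\Big\rangle\;,
\end{equation}
where $b$ is the Brownian bridge generated by $\partial_x^2$. By
H\"older's inequality for traces, the modulus of the path ordered trace is
at most $t^{-1}\int_0^t dt'\,g_\pm(x+b(t'))$, where
\[
g_\pm=\tr e^{-t(W^2\pm W')}\leq\tr\big(e^{-tW^2}e^{\mp tW'}\big)
\]
by the Golden-Thompson inequality~\cite{simon}. Paths that avoid
$[-X_0,X_0]$ cancel against the second term of (\ref{theta}). If $x$ is at
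distance $d$ from that interval, the other paths have probability
$e^{-d^2/t}$. With $B_0=\sup|B|$, the integrand of (\ref{theta}) is
therefore bounded in modulus by
\begin{equation}\label{dom}
C\,(t^{-1/2}+t^{-1})\;e^{tB_0-d^2/t}\;.
\end{equation}
For $t\geq1$ it is also bounded by a constant, since $H\geq0$ makes the
diagonal of $e^{-tH}$ non-increasing in $t$. Together these bounds give
$|\Theta(t)|\leq Ct$ for $t\geq1$.

For $t\leq1$ we use that $\int dx\,[g_\pm(x+b)-g_\pm(x)]$ is linear in
$b$, and so averages to zero. This gives
\[
\Theta(t)\leq\frac{\cosh tB_0-1}{\sqrt{4\pi t}}
\int_{-X_0}^{X_0}\!dx\,\tr e^{-tW^2}\leq Ct\;.
\]
Thus $\Theta(t)\leq Ct$ for all $t$, and (\ref{defk}) is well defined. The
value $-\infty$ will be excluded in section~\ref{det}.

Next let $N\to\infty$ at fixed $t$. With $p=-i\partial_s$ we have
$W_N^2\pm W_N'=p^2+Y_N$ on the range of $P_N$, where
\[
Y_N=P_N(pA+Ap+AP_NA\pm B)P_N\;.
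\]
The operators $Y_N(1+|p|)^{-1}$ are uniformly bounded and converge
strongly. Expand the ordered exponential in (\ref{fk}) in a Dyson series
about $p^2$. Each time interval $\delta$ costs a factor
$C(1+\delta^{-1/2})$, and the longest one supplies a trace class factor.
The $k$-th term is then bounded by $C^{k+1}/\Gamma(1+k/2)$ in trace norm,
and it converges in that norm. So the traces converge path by path, and
(\ref{dom}) gives $\Theta_N(t)\to\Theta(t)$. Fatou's lemma, applied to
$Ct-\Theta_N(t)$, now yields
\begin{equation}\label{fatou}
K_\mu[W]\;\geq\;\limsup_{N\to\infty}K_\mu[W_N]\;.
\end{equation}

If $A=u(x)$ the modes decouple. The bounds above then hold mode by mode
and are summable, so that
\begin{equation}\label{modes}
K_\mu[-i\partial_s+u]=\sum_nK_\mu[\omega_n+u]\;.
\end{equation}

\section{An inequality for the fermionic determinant}\label{det}
Fix $\mu>0$, and let $W(x)$ now be any smooth Hermitian $M\times M$
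matrix, equal to constants $W_\pm$ for $\pm x\geq X_0$. We first evaluate
$K_\mu[W]$ in the manner of Gelfand and Yaglom~\cite{gy}. Put
\begin{equation}
{\cal M}=\begin{pmatrix}W&\mu\\ \mu&-W\end{pmatrix},\quad
E=\sqrt{W^2+\mu^2}\;,\quad
f_\pm=\begin{pmatrix}R_\pm\\1\end{pmatrix}(1+R_\pm^2)^{-1/2}\;,
\end{equation}
where $R_\pm=(E_\pm+W_\pm)/\mu>0$. The columns of $f_\pm$ are an
orthonormal basis of the positive spectral subspace of ${\cal M}_\pm$, and
${\cal M}_\pm f_\pm=f_\pm E_\pm$. Let $U(x,y)$ be the evolution matrix of
$\Psi'={\cal M}\Psi$, and define, for $X\geq X_0$,
\begin{equation}
Z[W]=\det\big[f_+^\dagger\,U(X,-X)\,f_-\big]\;.
\end{equation}

Call $\Psi_1$ and $\Psi_2$ the two blocks of $\Psi(x)=U(x,-X)f_-$. The
matrix $R=\Psi_1\Psi_2^{-1}$ starts at $R_-$ and obeys
\begin{equation}\label{ricc}
R'=WR+RW+\mu(1-R^2)\;,\qquad(\ln\det\Psi_2)'=\tr(\mu R-W)\;.
\end{equation}
This flow keeps $R$ Hermitian. It pushes small eigenvalues up and large
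ones down, so $R$ remains positive and bounded. Consequently
\begin{equation}\label{zr}
Z=\det\Psi_2(X)\;\frac{\det[1+R_+R(X)]}{\det(1+R_+^2)^{1/2}}\;>\;0\;.
\end{equation}
Since $Z\neq0$, the growing solutions dominate $\Psi$, and $R(x)\to R_+$
as $x\to\infty$. We claim that
\begin{equation}\label{gyf}
K_\mu[W]=\int_{-X}^{X}dx\,\tr E\;-\;\ln Z[W]\;,
\end{equation}
where the right hand side is independent of $X$.

To prove this, consider the projector
\[
\Pi(x)=U(x,-X)f_-\,\big[f_+^\dagger U(X,-X)f_-\big]^{-1}f_+^\dagger U(X,x)
\]
onto the solutions that decay at $-\infty$, along those that decay at
$+\infty$. It tends to $f_\pm f_\pm^\dagger$ as $x\to\pm\infty$. Since
$\mu-{\cal D}=-\sigma_1(\partial_x-{\cal M})$, the two one-sided diagonal
values of $(\mu-{\cal D})^{-1}=(\mu+{\cal D})(H+\mu^2)^{-1}$ are
$\Pi\sigma_1$ and $(\Pi-1)\sigma_1$. The term containing ${\cal D}$ is
off-diagonal in spin, so $\mu\tr(H+\mu^2)^{-1}(x,x)=\tr\Pi\sigma_1$. From
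(\ref{defk}),
\[
\partial_\mu K_\mu=\int dx\,\big[\mu\tr E^{-1}-\tr\Pi\sigma_1\big]\;.
\]
On the other hand, $\partial_\mu\ln Z$ equals
$\int_{-X}^X\tr\Pi\sigma_1$ plus boundary terms. As $X\to\infty$ these
tend to $\tr f_\pm^\dagger\partial_\mu f_\pm=0$. Both sides of (\ref{gyf})
thus have the same derivative in $\mu$.

They also both vanish as $\mu\to\infty$. On the left, $\Theta=O(t^{1/2})$
at small $t$ for a finite matrix. On the right, a Dyson expansion in $W$
gives $e^{-2\mu X}U(X,-X)\to(1+\sigma_1)/2$, while $R_\pm\to1$ and
$E-\mu\to0$. This proves (\ref{gyf}).

For a scalar mass $W=u(x)$ we write $R=e^\alpha$ and
$u=\mu\sinh\alpha_0$. Then
\begin{equation}\label{alpha}
\alpha'=2\,(u-\mu\sinh\alpha)\;,
\end{equation}
and $(\ln|\Psi|)'=(u\sinh\alpha+\mu)/\cosh\alpha$. As
$Z/|\Psi(X)|\to1$, eq.~(\ref{gyf}) becomes
\begin{equation}\label{exact}
K_\mu[u]=\mu\int dx\;\frac{\cosh(\alpha-\alpha_0)-1}{\cosh\alpha}\;\geq\;0\;.
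\end{equation}
Equation (\ref{alpha}) is contracting at a rate of at least $2\mu$. For
any bounded measurable $u$ it therefore has a unique bounded solution.
This solution lies between the extreme values of $\alpha_0$, increases
with $u$, and satisfies
\begin{equation}\label{lip}
|\alpha_u-\alpha_{\tilde u}|(x)\leq
2\int_{-\infty}^xdy\,e^{-2\mu(x-y)}\,|u-\tilde u|(y)\;.
\end{equation}
We use (\ref{exact}) to define $K_\mu[u]$ for all such profiles. It agrees
with (\ref{gyf}) whenever $u$ is constant near each end. By Fatou's lemma
it is lower semicontinuous under bounded pointwise convergence of $u$.

We now come to the central step. Let
$\lambda_1(x)\geq\dots\geq\lambda_M(x)$ be the eigenvalues of $W(x)$, and
$r_1(x)\geq\dots\geq r_M(x)$ those of $R(x)$. The idea is to evolve with
the matrix $W$ up to a point $x$, and with the scalars $\lambda_j$ from
there on. For the scalar problem with mass $\lambda_j$, let
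$(a_j,b_j)=f_+^\dagger U(X,x)$. Its entries are positive, and
\begin{equation}\label{back}
-a_j'=\lambda_ja_j+\mu b_j\;,\qquad -b_j'=\mu a_j-\lambda_jb_j\;.
\end{equation}
Hence $\beta_j=\ln(a_j/b_j)$ solves
$-\beta_j'=2(\lambda_j-\mu\sinh\beta_j)$, with
$\mu\sinh\beta_j(X)=\lambda_j(X)$. By comparison,
$\beta_1\geq\dots\geq\beta_M$ everywhere. Define
\begin{equation}
\Phi(x)=\ln\det\Psi_2(x)+\sum_{j=1}^M\ln\big(a_jr_j+b_j\big)\;.
\end{equation}
At the left end $R=R_-$ is an increasing function of $W_-$, and so
$\Phi(-X)=\sum_j\ln Z[\lambda_j]$. At the right end, (\ref{zr}) and
$R(X)\to R_+$ show that $\Phi(X)-\ln Z[W]\to0$ as $X\to\infty$.

The $r_j$ are Lipschitz. At each $x$, choose an orthonormal eigenbasis
$e_j$ of $R$ which diagonalizes $R'$, in decreasing order, within every
eigenspace. First order perturbation theory gives the right derivatives
\[
r_j'=2W_{jj}\,r_j+\mu(1-r_j^2)\;,\qquad W_{jj}=e_j^\dagger We_j\;.
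\]
Combining this with (\ref{back}), we get
\[
\frac{d}{dx}\ln(a_jr_j+b_j)=m_j(W_{jj}-\lambda_j)+W_{jj}-\mu r_j\;,
\qquad m_j=\tanh\frac{\ln r_j+\beta_j}{2}\;.
\]
After summing over $j$, the last two terms cancel $(\ln\det\Psi_2)'$.
Since $\sum_jW_{jj}=\sum_j\lambda_j$, a summation by parts leaves
\begin{equation}\label{dphi}
\Phi'=\sum_{k=1}^{M-1}(m_k-m_{k+1})\sum_{j\leq k}(W_{jj}-\lambda_j)\;.
\end{equation}
Here $m_k\geq m_{k+1}$, because the $r_j$ and the $\beta_j$ are ordered in
the same way. The inner sum is non-positive by Ky Fan's
principle~\cite{fan}: the sum of $k$ diagonal elements of a Hermitian
matrix cannot exceed the sum of its $k$ largest eigenvalues. Thus
$\Phi'\leq0$. Letting $X\to\infty$, we obtain the {\em rearrangement
inequality}
\begin{equation}\label{rearr}
Z[W]\leq\prod_{j}Z[\lambda_j]\;,\qquad\text{that is,}\qquad
K_\mu[W]\geq\sum_{j}K_\mu[\lambda_j]\;.
\end{equation}

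We apply it to the matrices $W_N$ of section~\ref{free}. The norm of
$(p+i)^{-1}(A-P_NAP_N)(p+i)^{-1}$ is $O(1/N)$. Hence $p+P_NAP_N$ tends to
$W(x)$ in the norm resolvent sense, uniformly in $x$. For large $N$, its
eigenvalues in any bounded interval are those of $W_N$. All the
eigenvalues are continuous in $x$, so any finite set of the functions
$\omega_n+u(x)$ is the uniform limit of distinct ordered eigenvalues of
$W_N(x)$. We keep these terms in (\ref{rearr}) and drop the others, which
are non-negative. Lower semicontinuity and (\ref{fatou}) then give
\begin{equation}\label{main}
K_\mu[-i\partial_s+A]\;\geq\;\sum_{n=-\infty}^{\infty}K_\mu[\omega_n+u]
\;\geq\;0\qquad\text{for all }\mu>0\;.
\end{equation}
Together with (\ref{modes}), this proves our first result.

\medskip\noindent{\bf (I)} {\em For every string $A$, with associated wall
$u$, and for every $L$ and $\Lambda$,}
\begin{equation}\label{resI}
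\Gamma_F[A]\;\geq\;\Gamma_F[u]=\int dx\,V(u)+\intmu\sum_nK_\mu[\omega_n+u]\;,
\end{equation}
{\em where each $K_\mu$ is given exactly by (\ref{alpha}) and
(\ref{exact}).}
\medskip

The proof never used that $A$ is Abelian. Let $A(x,s)$ be a Hermitian
$N_c\times N_c$ matrix. The eigenvalues of $W(x)$ are the numbers
$\lambda$ for which $e^{iL\lambda}$ is an eigenvalue of the Wilson line.
Label them in order and continuously in $x$, so that
$\lambda_{j+N_c}=\lambda_j-2v$. The same steps give
$K_\mu[W]\geq\sum_{j\in\mathbb Z}K_\mu[\lambda_j]$. The action is thus at
least that of the $s$-independent diagonal field
${\rm diag}(\lambda_1,\dots,\lambda_{N_c})$.

As a formal check, suppose that the mass $k=\omega_n+u$ varies slowly and
does not vanish. Then $\alpha-\alpha_0\simeq-u'/2E^2$, and the density in
(\ref{exact}) is $\mu^2u'^2/8E^5$. Its integral over $\mu$, for
$\Lambda\to\infty$, is $u'^2/12\pi|k|$, which is the kinetic term
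of~\cite{fls}. The full expression remains finite when $k$ crosses zero,
as we shall show below.

\section{Massless $QED_4$}\label{qed}
We now add the kinetic term $\frac12\int u\,{\cal P}u$ for the wall, with
\begin{equation}
{\cal P}=-\kappa_2\,\partial_x^2+\kappa_1\sqrt{-\partial_x^2}\;,\qquad
\kappa_1,\kappa_2\geq0\;,\quad\kappa_1+\kappa_2>0\;.
\end{equation}
The Maxwell action on $\mathbb R^3\times S^1$ gives $\kappa_2=L/e^2$ and
$\kappa_1=0$. The planar model of~\cite{fls} has $\kappa_2=0$ and
$\kappa_1=1/e^2$. Here $e$ is the bare charge, and $\Lambda$ is fixed but
arbitrary.

Let us derive the field equation. For a bounded profile $u$, let
$\alpha_n$ and $\beta_n$ be the bounded solutions of
\[
\alpha_n'=2(\omega_n+u-\mu\sinh\alpha_n)\;,\qquad
-\beta_n'=2(\omega_n+u-\mu\sinh\beta_n)\;,
\]
and define
\begin{equation}\label{defj}
m_n=\tanh\frac{\alpha_n+\beta_n}2\;,\qquad
J[u](x)=\intmu\,\lim_{N\to\infty}\sum_{|n|\leq N}m_n(x)\;.
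\end{equation}
For $|\omega_n|>\sup|u|$, the sign of $m_n$ is that of $n$, and
$1-m_n^2\leq\mu^2/(|\omega_n|-\sup|u|)^2$. Hence
\begin{equation}\label{mb}
1-m_n^2\leq C/(1+n^2)\;,
\end{equation}
and the sum converges uniformly. From now on the constants may depend on
$\sup|u|$.

Suppose that $u$ is constant near each end, and that $\delta u$ has
compact support. For the $n$-th mode,
$\delta\ln Z=\int\tr(\Pi\sigma_3)\,\delta u=\int m_n\,\delta u$. With
$E_n^2=(\omega_n+u)^2+\mu^2$, eq.~(\ref{gyf}) gives
\begin{equation}\label{dk}
\frac{\delta K_\mu[\omega_n+u]}{\delta u(x)}
=\frac{\omega_n+u}{E_n}-m_n\;.
\end{equation}
The first term combines with the potential. Let $V_\mu$ be the integrand
of the $\mu$ integral in (\ref{pot}). Differentiating term by term, we
find $V_\mu'''=-\sum_nE_n'''$. So the function
$V_\mu'(u)+\sum_n(\omega_n+u)/E_n$, summed symmetrically, has zero second
derivative. It is odd, and it increases by $2$ when $u\to u+2v$. It
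therefore equals $u/v$, and
\begin{equation}\label{grad}
\frac{\delta\Gamma_F}{\delta u(x)}=c\,u(x)-J[u](x)\;,\qquad
c=\frac{L\Lambda^2}{2\pi^2}\;.
\end{equation}
For a constant profile $z$, the same identity reads $J[z]=cz-V'(z)$.

The field equation is thus $({\cal P}+c)u=J[u]$. For bounded $u$ we
understand it in its integral form,
\begin{equation}\label{eom}
u=T[u]\equiv G*J[u]\;,
\end{equation}
where $G$ is the kernel of $({\cal P}+c)^{-1}=\int_0^\infty
dt\,e^{-t({\cal P}+c)}$. Being built from Gaussian and Cauchy kernels, $G$
is even and strictly positive, with $\int G=1/c$. Solutions are then
uniformly continuous.

Linearizing the equations for $\alpha_n$ and $\beta_n$ gives the response
kernel $\chi_u(x,y)=\delta J(x)/\delta u(y)$. For $y<x$,
\begin{equation}\label{chi}
\chi_u(x,y)=\intmu\sum_n\big(1-m_n(x)^2\big)
\exp\Big[-2\mu\Big|\int_y^x\cosh\alpha_n\Big|\Big]\;,
\end{equation}
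and for $y>x$ one replaces $\alpha_n$ by $\beta_n$. By (\ref{mb}),
\begin{equation}\label{chib}
0<\chi_u(x,y)\leq C\,(1+|x-y|)^{-2}\;.
\end{equation}
The map $T$ therefore has the following properties.
\begin{itemize}
\item[(a)] It commutes with translations, and with $x\to-x$, $u\to-u$ and
$u\to u+2v$.
\item[(b)] If $u\geq\tilde u$, and they differ on a set of positive
measure, then $T[u]>T[\tilde u]$ everywhere. In particular, two ordered
solutions that touch must coincide.
\item[(c)] $T[u](x)$ and $\chi_u(x,y)$ are continuous under bounded
pointwise convergence of $u$, by (\ref{lip}), (\ref{mb}) and dominated
convergence.
\item[(d)] For a constant $z$, $T[z]=z-V'(z)/c$ and
$\int dy\,\chi_z(x,y)=c-V''(z)$.
\end{itemize}

We first construct a wall. Let ${\cal C}$ be the set of odd non-decreasing
functions with $|u|\leq v$. It is convex, and compact in
$L^1(e^{-|x|/L}dx)$ by Helly's theorem. For $\eta>0$, let $G_\eta$ be the
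kernel of $({\cal P}+c+\eta)^{-1}$. Since $J[\pm v]=\pm cv$, the map
\[
u\;\mapsto\;G_\eta*\big(J[u]+\eta v\tanh(x/L)\big)
\]
sends ${\cal C}$ continuously into itself. By Schauder's theorem it has a
fixed point $u_\eta$. Along a sequence $\eta\to0$, these converge
pointwise to a solution $w\in{\cal C}$ of (\ref{eom}). By (a), (c) and
(d), $w(+\infty)$ is a critical point of $V$. So either $w(+\infty)=v$ or
$w\equiv0$.

Suppose that $w\equiv0$. The function $\psi(x)=u_\eta(x+L)-u_\eta(x)$ is
strictly positive, and it satisfies
\[
\psi(x)\geq\int dy\,k_\eta(x,y)\psi(y)\;,\qquad
k_\eta=G_\eta*\int_0^1d\theta\,\chi_{u_\eta+\theta\psi}\;.
\]
Divide by $\psi(x)$, restrict $x$ and $y$ to an interval $I$, integrate,
and symmetrize. The inequality of the means gives
\[
|I|\geq\int_I\!\int_Idx\,dy\,\sqrt{k_\eta(x,y)\,k_\eta(y,x)}\;.
\]
As $\eta\to0$, $k_\eta$ tends to the even convolution kernel
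$k=G*\chi_0$. Taking $I$ large, we get $\int k\leq1$. But
$\int k=1-V''(0)/c>1$ by (\ref{shape}), a contradiction. Hence
$w(\pm\infty)=\pm v$. Applying (b) to $w$ and its translates shows that
$w$ is strictly increasing.

We next show that there are no other walls, by the sliding
method~\cite{bn}. Let $u$ be a non-constant solution that tends to vacua
at both ends. Assume for the moment that
\begin{equation}\label{case}
-v\leq\inf u<v\leq u(+\infty)\;.
\end{equation}
By (b), $u>-v$ everywhere. The function
$\epsilon(\xi)=\sup_x[w(x-\xi)-u(x)]$ is continuous and non-increasing. It
tends to $v-\inf u>0$ as $\xi\to-\infty$, and to a non-positive limit as
$\xi\to+\infty$. So it takes every small value $\epsilon>0$ at some
$\xi_\epsilon$, and $\xi_\epsilon$ stays bounded below as $\epsilon\to0$.
The limits of $w-u$ at both ends are non-positive, so the supremum is
attained at some $x_\epsilon$. By (b),
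\[
T[u](x_\epsilon)+\epsilon=w(x_\epsilon-\xi_\epsilon)\leq
T[u+\epsilon](x_\epsilon)\;,
\]
which means that
\begin{equation}\label{touch}
1\leq\int_0^1d\theta\int dz\,dy\;G(x_\epsilon-z)\,
\chi_{u+\theta\epsilon}(z,y)\;.
\end{equation}
Suppose $|x_\epsilon|\to\infty$ along a sequence $\epsilon\to0$. Then
$u(\cdot+x_\epsilon)$ tends pointwise to a vacuum. By (c), (d) and
(\ref{chib}), the right hand side of (\ref{touch}) tends to
$1-V''(v)/c<1$, which is impossible. We may therefore assume that
$x_\epsilon\to x_*$. Since $w(x_\epsilon-\xi_\epsilon)\to u(x_*)>-v$, the
$\xi_\epsilon$ are also bounded above. In the limit, a translate of $w$
lies below $u$ and touches it at $x_*$. By (b) it equals $u$.

It remains to remove the assumption (\ref{case}). A shift by a multiple of
$2v$ always gives $-v\leq\inf u<v$. If either limit of $u$ is at least
$v$, then (\ref{case}) holds after a possible reflection of $x$. Otherwise
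both limits equal $-v$. Then $-u$ has equal limits lying strictly above
its infimum, so a shift of $-u$ satisfies (\ref{case}). It would be a
translate of $w$, whose limits differ. This case is thus excluded.

Finally, the solutions of ${\cal D}\psi=0$ in the background $w$ have
components $\exp[\pm\int^x(\omega_n+w)]$. The mass $\omega_n+w$ changes
sign only for $n=0$, so exactly one of them is normalizable. The two
copies of ${\cal D}$ supply the two chiralities of a fermion in $1+1$
dimensions~\cite{fls}. We have proved the second result.

\medskip\noindent{\bf (II)} {\em For all $L$, $\Lambda$, $\kappa_1$ and
$\kappa_2$ as above, eq.~(\ref{eom}) has an odd, strictly increasing
solution $w$ with $w(\pm\infty)=\pm v$. The only non-constant solutions
that tend to vacua at both ends are $\pm w(x-\xi)+2jv$, with
$\xi\in\mathbb R$ and $j\in\mathbb Z$. Each binds exactly one massless
Dirac fermion.}
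\medskip

In particular there are no walls with $|q|\geq2$ and no neutral lumps.
Here $q=[u(+\infty)-u(-\infty)]/2v$ is the topological charge, equal to
the number of flux quanta.

We turn to the tension, and take $\kappa_1=0$, $\kappa_2=L/e^2$. The
energy of a string per unit length is
${\cal E}[A]=\frac1{2e^2}\int dx\,ds\,B^2+\Gamma_F[A]$. By (\ref{resI}),
\begin{equation}\label{red}
{\cal E}[A]\geq{\cal E}[u]+\frac1{2e^2}\int dx\,ds\,(B-u')^2\;.
\end{equation}
Through (\ref{exact}), ${\cal E}[u]$ is defined for all bounded $u$ with
$u'\in L^2$. It is non-negative and lower semicontinuous under bounded
pointwise convergence.

We need to know that it is finite and differentiable. Let $u_0$ be a sharp
step between two vacua. Then $K_\mu[\omega_n+u_0]=-\ln f_+^\dagger f_-$.
This is $O(1+|\ln\mu|)$ for the finitely many modes whose mass changes
sign, and $O(1/(1+n^2))$ for the others. So $\Gamma_F[u_0]$ is finite. For
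bounded $h$ of compact support, (\ref{grad}) gives
\begin{equation}\label{diff}
\Gamma_F[u_0+h]-\Gamma_F[u_0]=\int_0^1\!d\theta\!\int\! dx\,
\big(cu_\theta-J[u_\theta]\big)\,h\;,\qquad u_\theta=u_0+\theta h\;.
\end{equation}
This extends to bounded $h\in L^2$ by truncating $h$. Indeed, $\int V$
converges because the minima of $V$ are quadratic. Each $K_\mu$ converges
because $\alpha-\alpha_0$ does so in $L^2$, by (\ref{lip}). Moreover,
(\ref{lip}) and (\ref{mb}) bound the $L^2$ norm of (\ref{dk}) by
$C\mu^{-3/2}/(1+n^2)$, uniformly in the truncation. This bound is summable
in $n$ and integrable against $\mu\,d\mu$.

By (\ref{chib}), $cu_0-J[u_0]$ is in $L^2$, and $J$ is Lipschitz in $L^2$
on sets of uniformly bounded profiles. Hence ${\cal E}$ is finite and
continuously differentiable on each of the affine Hilbert spaces
\[
{\cal X}_q=\{u:\ u'\in L^2,\ u-u_0\in L^2\}\;,
\]
where $u_0$ steps from $-v$ to $(2q-1)v$. Smooth profiles that are
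constant near each end are dense in ${\cal X}_q$. We define
$\tau=\inf_{{\cal X}_1}{\cal E}$.

Take such a smooth profile $u$, and consecutive vacua $z_1>\dots>z_k$
enclosing its range. Apply (\ref{rearr}) to the matrix
$\omega_n+{\rm diag}(u,z_1,\dots,z_k)$. Apart from two constants, its
ordered eigenvalues are $\omega_n+u^{(i)}$, with the slices
\[
u^{(i)}=\min\{z_i,\max\{u,z_{i+1}\}\}\;.
\]
The Maxwell and potential terms split exactly among the slices. Up to a
shift and a sign, $|q|$ of the slices belong to ${\cal X}_1$. Therefore
\begin{equation}\label{slice}
{\cal E}[u]\geq\sum_i{\cal E}[u^{(i)}]\geq|q|\,\tau\;,
\end{equation}
and by density ${\cal E}\geq|q|\tau$ on all of ${\cal X}_q$.

Let us show that $\tau={\cal E}[w]$. Slicing provides a minimizing
sequence in ${\cal X}_1$ with $|u|\leq v$. By Ekeland's
principle~\cite{ekeland}, there is another minimizing sequence, whose
distance from the first tends to zero, along which the gradient of
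${\cal E}$ tends to zero. Translate its members so that they vanish at the
origin. A subsequence converges locally uniformly to a bounded $u$ with
$u(0)=0$ and ${\cal E}[u]\leq\tau$. By (c), $u$ solves (\ref{eom}). It is
uniformly continuous and $\int V(u)<\infty$, so it tends to vacua at both
ends. By (II), $u=\pm w$. Since $V''(v)>0$, we have $w\in{\cal X}_1$, and
thus ${\cal E}[w]=\tau>0$.

To see that (\ref{slice}) is optimal, join two profiles that are constant
near their ends by a stretch of vacuum of length $D$. For each mode, the
spectral decomposition of $e^{D{\cal M}}$ gives
\[
Z=e^{DE}Z_1Z_2\,(1+\gamma e^{-2DE})\;,
\]
with $\gamma>-1$ independent of $D$. The interaction
$-\ln(1+\gamma e^{-2DE})$ decreases in modulus to zero. Its modulus at
$D=0$ is summable over $n$ and $\mu$, since all three profiles have finite
action. So the energies add as $D\to\infty$. Joining $|q|$ approximations
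to $\pm w$ in this way completes the proof of the third result.

\medskip\noindent{\bf (III)} {\em With the Maxwell action on
$\mathbb R^3\times S^1$, every string that joins two vacua and carries $q$
flux quanta obeys}
\begin{equation}\label{resIII}
{\cal E}[A]\;\geq\;|q|\,\tau+\frac1{2e^2}\int dx\,ds\,(B-u')^2\;,\qquad
\tau={\cal E}[w]\;.
\end{equation}
{\em The infimum of the tension in that sector is exactly $|q|\tau$.}
\medskip

A minimizer in ${\cal X}_q$ would solve (\ref{eom}). By (II), the infimum
is therefore not attained for $|q|\geq2$.

\section{Discussion and conclusions}\label{cyd}
The passage from a flux string to a domain wall, an assumption
in~\cite{fls}, turns out to be a consequence of the energetics. Spreading
the flux around the compact direction never raises either the Maxwell
energy or the fermionic vacuum energy. This holds at any $L$, and not only
when $L$ is small. The least tension at flux $q$ is approached by $|q|$
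widely separated copies of a unique wall, each with one Dirac zero mode.

The closest earlier result to (I) that we know is the `diamagnetic' bound
$\det\leq1$ of Brydges, Fr\"ohlich and Seiler and of
Weingarten~\cite{bfs}. It compares every field with the trivial one, and
so carries no information about the flux. In our setting it corresponds to
$\Gamma_F\geq0$, which is contained in (\ref{resI}). Inequality
(\ref{resI}) is the best possible bound in terms of the Wilson lines,
since it is saturated for every profile $u$. Fry obtained further
non-perturbative bounds without a compact direction~\cite{fry,fry2}, and
the determinant is known for special profiles~\cite{cdd}. With a compact
direction, general backgrounds have been treated by heat kernel and
derivative expansions that keep the full Wilson line~\cite{salcedo}. The
Gelfand-Yaglom method was applied to sharp fermionic walls in~\cite{fm}.

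As a matrix inequality, (\ref{rearr}) is related to the rearrangement
inequalities for a product of two positive
matrices~\cite{carlen,yue}. Here a whole path of non-commuting matrices is
rearranged, and the new ingredient is the monotonic quantity $\Phi$.

The unit wall is known in the leading approximation, where only $V$ is
kept, from studies of hot gauge theories~\cite{bgkp,smilga}. Since
$K_\mu\geq0$, that approximation is a rigorous lower bound:
\[
\tau\;\geq\;\frac1e\int_{-v}^{v}du\,\sqrt{2LV(u)}\;.
\]
As $\Lambda\to\infty$ the integral tends to
$2\pi^2(2\sqrt2-1)/(3\sqrt6\,L^2)$, which is Smilga's leading
term~\cite{smilga}. For the operator $\sqrt{-\partial_x^2}$ with a {\em
local\/} potential, existence and uniqueness of the wall were proved
in~\cite{toland,csm}. Multiple walls were excluded by a sliding argument
in Appendix~C of~\cite{cozzi}. Our proof of uniqueness follows that
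strategy. What makes it apply to the full determinant, which is non-local
and non-linear, is the positivity of the kernel (\ref{chi}).

The same proofs cover a fermion mass $m<\Lambda$, which changes the lower
limit of the $\mu$ integrals to $m$. They also cover antiperiodic
fermions, which amount to shifting $u$ by $v$. The results therefore apply
to the planar interfaces of hot $QED$.

We end with the scope of the results. We have considered only straight,
static configurations, and have not included photon loops. Inequality
(\ref{main}) is independent of the regulator, while (II) and (III) hold
for every finite $\Lambda$ with a positive bare kinetic term. Statement
(II) classifies the $s$-independent solutions. Strings that depend on $s$
have a tension strictly above $|q|\tau$ by (\ref{resIII}), but we have not
excluded $s$-dependent stationary points.

\end{document}
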